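\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\H{\mathbb H}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\C{\mathscr C}\def\PP{\mathscr P}\def\A{\mathscr A}\def\F{\mathscr F}\def\G{\mathscr G}\def\L{\mathscr L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\m{\mathbf m}\def\Ent{\mathrm{Ent}}
\def\vv{\varepsilon}\def\si{\sigma}\def\<{\langle}\def\>{\rangle}

\title{\bf Donsker--Varadhan Large Deviations for Path-Distribution Dependent SPDEs with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove the Donsker--Varadhan large deviation principle for dissipative path-distribution dependent SDEs/SPDEs whose noise may be arbitrarily degenerate. Neither the strong Feller property nor irreducibility is required. The noise coefficient may depend on the distribution and, under a condition on its range, on the history of the solution. This removes the non-degeneracy assumptions from the theorems of Ren and Wang, and covers equations with memory and non-constant noise, which they left open. In finite dimensions we find the optimal moment condition on the initial distributions for drifts of linear growth. We also show that if the range condition fails at a single point, the empirical measure may satisfy no large deviation principle at all.
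\end{abstract}

\section{Introduction}

The long time behaviour of a process $(X_t)_{t\ge0}$ is recorded by its empirical measure $L_t=\frac1t\int_0^t\delta_{X_s}\d s$. For Markov processes, Donsker and Varadhan \cite{DV} showed that under recurrence and regularity conditions $L_t$ satisfies the LDP (large deviation principle) with speed $t$, the rate function being an entropy $J$. See \cite{DZ} for background.

Ren and Wang \cite{RW} extended this LDP to distribution dependent SDEs and SPDEs. Their $J$ is the entropy of the Markov process obtained by freezing the distribution at the invariant probability measure. They drive the two equations by the same noise and apply the criteria of Wu \cite{Wu00,Wu01} to the frozen one. This leads to three restrictions.
\begin{enumerate}
\item[1)] For the lower bound, the frozen semigroup must be strong Feller and irreducible \cite[Theorems 2.1, 2.2]{RW}, or the noise must be invertible or satisfy a controllability condition \cite[Theorems 2.3, 2.4]{RW}.
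\item[2)] The noise coefficient cannot depend on the state.
\item[3)] For equations with memory it cannot depend on the distribution either. This case is left open in \cite[Section 2]{RW}.
\end{enumerate}
Dupuis and Rousset \cite{DR} recently studied a related joint limit for particle systems on the torus. Their lower bound assumes an elliptic diffusion matrix which does not depend on the empirical measure. For Markovian PDEs, the strong Feller property has been avoided by studying Feynman--Kac semigroups under irreducibility hypotheses \cite{JNPS,NPX,CX}. Without irreducibility, the rate function of a Markov chain need not be convex \cite{Da}, and that of an inhomogeneous chain may depend on how the transition matrices approach their limit \cite{DS}.

We show that all four theorems of \cite{RW} hold without the assumptions in 1), and we allow the noise coefficient to depend on the history and the distribution. It is then natural to ask whether dissipativity alone gives the LDP for every bounded Lipschitz noise coefficient. It always gives the upper bound. In $\R^d$ it gives the lower bound as soon as the range of the frozen noise coefficient does not depend on the state. In general the answer is negative, even if another rate function is allowed.

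\paragraph{Main idea of the study.} The upper bound comes from an entropy argument in the spirit of \cite{DV,DE}, which uses no rate of convergence for the distributions. For the lower bound we concatenate blocks of bounded length, as in the subadditive method \cite[Chapter 6]{DZ}. This reduces the problem to the frozen equation started at a fixed point. There we realize an ergodic law of finite entropy by a controlled solution, following F\"ollmer \cite{Fo}, and we steer a second solution from the given point with the same force. The two solutions approach each other exponentially fast, so the two controls have asymptotically the same energy. The combination of asymptotic coupling and Girsanov's theorem is borrowed from ergodic theory \cite{HMS}.

\paragraph{The framework.} Let $\H,\tilde\H$ be separable Hilbert spaces, $r_0\ge0$, and $\C=C([-r_0,0];\H)$ with the uniform norm $\|\cdot\|_\infty$. The segments of a path $X$ are $X_t=X(t+\cdot)\in\C$. The space $\PP(\C)$ of probability measures carries the weak topology, metrized by
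$$\rho(\pi,\pi')=\sup\{\pi(f)-\pi'(f):\ |f|\le1,\ \mathrm{Lip}(f)\le1\}\le2 .$$
Fix $p\ge1$, and let $\PP_p=\PP_p(\C)$ be the space of measures with finite $p$-th moment, with the Wasserstein distance $\W_p$. We consider
\begin{equation}\label{E}
\d X(t)=\{AX(t)+b(X_t,\L_{X_t})\}\d t+\si(X_t,\L_{X_t})\d W(t).
\end{equation}
Here $\L_{X_t}$ is the law of $X_t$, $W$ is a cylindrical Brownian motion on $\tilde\H$, $A$ generates a $C_0$-semigroup on $\H$, and $b,\si$ map $\C\times\PP_p$ to $\H$ and $\mathbb L(\tilde\H;\H)$ respectively. Solutions are continuous mild solutions with $\E\sup_{t\le T}\|X_t\|_\infty^p<\infty$ for all $T$. For a solution $X^\nu$ with initial distribution $\nu$ we write
$$P_t^*\nu=\L_{X_t^\nu},\qquad L_t^\nu=\frac1t\int_0^t\delta_{X_s^\nu}\d s .$$
Given $\bar\mu\in\PP_p$, put $\bar b=b(\cdot,\bar\mu)$ and $\bar\si=\si(\cdot,\bar\mu)$. The \emph{frozen equation} is
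\begin{equation}\label{Fr}
\d X(t)=\{AX(t)+\bar b(X_t)\}\d t+\bar\si(X_t)\d W(t),
\end{equation}
and $J$ denotes the Donsker--Varadhan level 2 entropy of its segment process, defined in \eqref{J} below.

\begin{defn}\label{D}
Let $\A\subset\PP_p$. We write $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$ if $J$ has compact level sets and
$$\limsup_{t\to\infty}\frac1t\sup_{\nu\in\A}\log\P(L_t^\nu\in F)\le-\inf_FJ\quad\text{for all closed }F\subset\PP(\C).$$
We write $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$ if, in addition,
$$\liminf_{t\to\infty}\frac1t\inf_{\nu\in\A}\log\P(L_t^\nu\in G)\ge-\inf_GJ\quad\text{for all open }G\subset\PP(\C).$$
We say that $\A$ has \emph{bounded moments} if $\sup_{\nu\in\A}\nu(\|\cdot\|_\infty^k)<\infty$ for every $k\ge1$.
\end{defn}

Section 2 contains the results and examples. Section 3 collects estimates for SPDEs with a prescribed flow of distributions, together with facts on the entropy. The main results are proved in Section 4.

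\section{Main results and Examples}

We first treat the three situations studied in \cite{RW}, and then state the general criterion behind them.

\subsection{Distribution dependent SDE on $\R^d$}

Let $r_0=0$, $\H=\R^d$, $\tilde\H=\R^m$, $A=0$ and $p=2$.
\begin{enumerate}
\item[$(H_1)$] $b$ is continuous, $\si$ is bounded and Lipschitz on $\R^d\times\PP_2$, and there are constants $\kappa_1>\kappa_2\ge0$ such that, for all $x,y,\mu,\nu$,
$$2\<b(x,\mu)-b(y,\nu),x-y\>+\|\si(x,\mu)-\si(y,\nu)\|_{HS}^2\le-\kappa_1|x-y|^2+\kappa_2\W_2(\mu,\nu)^2 .$$
\end{enumerate}

\begin{thm}\label{T1}
Assume $(H_1)$. Then \eqref{E} is well-posed in $\PP_2$, and $P_t^*$ has a unique invariant measure $\bar\mu\in\PP_2$.
\begin{enumerate}
\item[$(1)$] If $\A$ has bounded moments, then $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$. If moreover the range of the matrix $\si(x,\bar\mu)$ does not depend on $x$, then $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$.
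\item[$(2)$] If $\<x,b(x,\mu)\>\le c_1-c_2|x|^{2+\vv}$ for some $c_1,c_2,\vv>0$ and all $x,\mu$, then both assertions of $(1)$ hold for $\A=\PP_2$.
\item[$(3)$] Suppose that $|b(x,\mu)|\le C(1+|x|+\W_2(\mu,\delta_0))$ and that $\A$ is bounded in $\PP_2$. Then $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$ if and only if $\A$ has bounded moments.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} When $\si$ does not depend on $x$, $(H_1)$ is the assumption of \cite[Theorem 2.1]{RW} and the range condition is void. So the full LDP holds there without the strong Feller property and irreducibility. The stretched exponential moments required in \cite{RW} are replaced by polynomial ones.

\paragraph{Example 2.1.} For a one-dimensional Brownian motion $W$, consider
$$\d X^{(1)}=\{-X^{(1)}+\vv\,\E X^{(2)}\}\d t+g(X,\L_X)\d W,\qquad \d X^{(2)}=\{-X^{(2)}+(X^{(1)})^+\}\d t,$$
where $1\le g\le2$. If $|\vv|$ and the Lipschitz constant of $g$ are small, Theorem \ref{T1}(1) gives the full LDP. The frozen semigroup is not strong Feller at any time, even for constant $g$. Indeed, $X^{(2)}(t)\ge\e^{-t}X^{(2)}(0)$, and equality has positive probability when $X^{(1)}(0)<0$.

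\medskip
The range condition cannot be dropped, nor replaced by constancy of the rank.

\begin{thm}\label{T2}
There are coefficients satisfying $(H_1)$ with $d=1$, and with $\si(x,\bar\mu)\ne0$ for all $x\ne0$, such that for $\nu=\delta_1$ no function $\PP(\R)\to[0,\infty]$ satisfies both inequalities of Definition \ref{D} for $\A=\{\nu\}$. The same occurs for $d=2$ and a Dirac initial distribution, with $\si(x,\bar\mu)$ of rank one for every $x$.
\end{thm}

\subsection{Distribution dependent SPDE}

In infinite dimensions we use the following regularity assumption and range condition. Both are stated for arbitrary $r_0\ge0$.
\begin{enumerate}
\item[$(B)$] $\e^{tA}$ is compact for $t>0$, $b$ is Lipschitz on $\C\times\PP_p$, and $\si$ is bounded in operator norm. There are $\gamma\in(0,1)$, $\beta\ge0$ and a function $\phi$ with $\int_0^Tt^{-\gamma}\phi(t)^2\d t<\infty$ for all $T$, such that
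\begin{gather*}
\|\e^{tA}\si(\xi,\mu)\|_{HS}\le\phi(t),\\
\|\e^{tA}\{\si(\xi,\mu)-\si(\eta,\nu)\}\|_{HS}\le\beta\phi(t)\{\|\xi-\eta\|_\infty+\W_p(\mu,\nu)\}.
\end{gather*}
\item[$(R)$] There is $L\ge0$ such that $|\bar\si(\xi)^*x|\le\e^{L\|\xi-\eta\|_\infty}|\bar\si(\eta)^*x|$ for all $\xi,\eta\in\C$ and $x\in\H$.
\end{enumerate}
Under $(B)$, equation \eqref{E} is well-posed in $\PP_p$; see Subsection 3.1. Condition $(R)$ is trivial if $\si=\si(\mu)$. It also holds if $\bar\si(\xi)=\Sigma G(\xi)$, where $\Sigma$ is an \emph{arbitrary} bounded operator and $G:\C\to\mathbb L(\tilde\H)$ is Lipschitz with $\sup_\xi\|G(\xi)^{-1}\|<\infty$. It places no restriction on $\si(\cdot,\mu)$ for $\mu\ne\bar\mu$.

\begin{enumerate}
\item[$(H_2)$] $r_0=0$, $p=2$ and $(B)$ holds. There are $\alpha_1,\alpha_2\ge0$ and $\lambda_1>\alpha_1+\alpha_2$ such that $\<Ax,x\>\le-\lambda_1|x|^2$ on the domain of $A$, and
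$$2\<b(x,\mu)-b(y,\nu),x-y\>+\|\si(x,\mu)-\si(y,\nu)\|_{HS}^2\le2\alpha_1|x-y|^2+2\alpha_2\W_2(\mu,\nu)^2 .$$
\end{enumerate}

\begin{thm}\label{T3}
Assume $(H_2)$. Then $P_t^*$ has a unique invariant measure $\bar\mu\in\PP_2$, and $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$ for every $\A$ with bounded moments. If $(R)$ holds, then $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$.
\end{thm}

The assumption $(H_2)$ of \cite{RW} implies ours, with $\phi(t)$ a multiple of $\|\e^{tA}\|_{HS}$, and it implies $(R)$. So the full LDP in \cite[Theorem 2.2]{RW} needs neither the strong Feller property, nor irreducibility, nor the additional bound on $\<(-A)^{\gamma-1}x,b(x,\mu)\>$ imposed there.

\subsection{Path-distribution dependent SPDE}

Now let $r_0\ge0$ and $p\ge1$ be arbitrary. For a norm $|\cdot|_*$ on $\H$, let $\|\cdot\|_*$ and $\W_*$ be the associated uniform norm on $\C$ and $L^p$-Wasserstein distance.
\begin{enumerate}
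\item[$(H_3)$] $(B)$ holds. There are an equivalent norm $|\cdot|_*$ on $\H$ and constants $\lambda>\lambda'\ge0$ such that $|\e^{tA}x|_*\le\e^{-\lambda t}|x|_*$ and
\begin{equation}\label{H3}
|b(\xi,\mu)-b(\eta,\nu)|_*\le\lambda'\max\{\|\xi-\eta\|_*,\W_*(\mu,\nu)\}.
\end{equation}
\end{enumerate}
We also use the following convergence condition, which involves no rate:
\begin{equation}\label{C}
\sup_{t\ge0}\sup_{\nu\in\A}\W_p(P_t^*\nu,\bar\mu)<\infty,\qquad\lim_{t\to\infty}\sup_{\nu\in\A}\W_p(P_t^*\nu,\bar\mu)=0 .
\end{equation}

\begin{thm}\label{T4}
Let $\A$ have bounded moments.
\begin{enumerate}
\item[$(1)$] Assume $(H_3)$. There is $\beta_0>0$, depending only on $A,\phi,\gamma,p,r_0,\lambda,\lambda'$ and $|\cdot|_*$, with the following property. If $\beta\le\beta_0$, then $P_t^*$ has a unique invariant measure $\bar\mu\in\PP_p$ and $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$. If also $(R)$ holds, then $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$.
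\item[$(2)$] Let $\si=\si(\mu)$, and let \eqref{C} hold for some $\bar\mu\in\PP_p$. Assume $(H_3)$ with any $\beta$, requiring \eqref{H3} only for $\mu=\nu=\bar\mu$. Then $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.2.} The case $\beta=0$ of (1) contains the LDPs of \cite[Theorems 2.3, 2.4]{RW}. We use the notation of that paper.

In the first of these, $A\le-\lambda_1$ and $b$ has Lipschitz constants $\alpha_1,\alpha_2$ in the two variables. So $(H_3)$ holds if $\lambda_1>\alpha_1+\alpha_2$. This is weaker than the condition $\sup_{0\le r\le\lambda_1}\{r-(\alpha_1+\alpha_2)\e^{prr_0}\}>0$ used there, it does not involve $r_0$, and $\si$ need not be invertible.

In the second, $\H=\H_1\times\H_2$ and the drift is $(A_1\xi^{(1)}(0)+B\xi^{(2)}(0),\,A_2\xi^{(2)}(0)+Z(\xi,\mu))$, with $A_1\le\delta-\lambda_1$ and $A_2\le-\lambda_1$. The map $Z$ has Lipschitz constants $K_1,K_2,K_3$ with respect to $\xi^{(1)}$, $\xi^{(2)}$ and the Wasserstein distance of $\alpha\|\xi^{(1)}\|_\infty+\|\xi^{(2)}\|_\infty$. Take $A=\mathrm{diag}(A_1-\delta,A_2)$ and $\lambda=\lambda_1$. Then \eqref{H3} holds for $|x|_*=\max_i|x^{(i)}|/a_i$, where $\lambda'$ and $(a_1,a_2)$ are the Perron eigenvalue and right eigenvector of
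$$\begin{pmatrix}\delta&\|B\|\\K_1+\alpha K_3&K_2+K_3\end{pmatrix}.$$
The constant $\alpha'\ge\alpha$ of \cite{RW} solves $\alpha'\delta+K_1=\alpha'(K_2+\alpha'\|B\|)$. Multiplying the matrix on the left by $(\alpha',1)$ thus gives $\lambda'\le K_2+\alpha'\|B\|+K_3$. This is less than $\lambda_1$ by the smallness condition of \cite[Theorem 2.4]{RW}, whose infimum is to be read as a supremum. The controllability assumption $(H_4^3)$ of \cite{RW} is replaced by the compactness of $\e^{tA_1}$, which it implies: $Q_t$ is invertible, and $\e^{tA_1}Q_t=\int_0^t\e^{(t-s)A_1}B\e^{sA_2}B^*\e^{sA_0^*}\d s$ is compact.

\paragraph{Example 2.2.} Let $A$ be the Dirichlet Laplacian on $\H=L^2(0,\pi)$, and let
$$b(\xi,\mu)=f\circ\xi(-r_0)+\alpha_2\int\eta(0)\,\mu(\d\eta),\qquad\si(\xi,\mu)=\{1+\beta g(\xi,\mu)\}\Sigma .$$
Here $f:\R\to\R$ satisfies $\mathrm{Lip}(f)+|\alpha_2|<1$, $g$ is $1$-Lipschitz with values in $[0,1]$, and $\Sigma$ is any bounded operator, for instance the identity or an operator of rank one. For every $r_0$, the full LDP holds when $\beta\ge0$ is small.

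\subsection{A general criterion}

Fix $\bar\mu\in\PP_p$. We say that $(A)$ holds if one of the following is satisfied.
\begin{enumerate}
\item[$(A_1)$] $\H=\R^d$, $\tilde\H=\R^m$, $r_0=0$ and $A=0$. The map $\si$ is bounded and Lipschitz, and $b$ is continuous and bounded on bounded sets. For every bounded subset of $\PP_p$ there is $\kappa\ge1$ such that, for $\mu$ in this subset,
$$\<b(x,\mu)-b(y,\mu),x-y\>\le\kappa|x-y|^2,\qquad\<b(x,\mu),x\>\le\kappa-|x|^2/\kappa .$$
\item[$(A_2)$] $(B)$ holds, and there are $h,C>0$ such that every mild solution of $x'(t)=Ax(t)+\bar b(x_t)$ satisfies $\|x_h\|_\infty\le\frac12\|x_0\|_\infty+C$.
\end{enumerate}
The next condition asks for stability after a feedback in the directions of the noise. The choice $\Gamma=0$ is allowed.
\begin{enumerate}
\item[$(S)$] There are $\Gamma\in\mathbb L(\H)$ and $L,c>0$ such that $|\Gamma^*x|\le L|\bar\si(\xi)^*x|$ for all $x,\xi$, and
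$$\lim_{M\to\infty}\sup\ \P\Big(\|D_0\|_\infty\le R,\ \sup_{t\ge0}\e^{ct}\|D_t\|_\infty>M\Big)=0,\qquad R>0 .$$
The outer supremum is over all stochastic bases and all continuous adapted $X,Y$ whose difference $D=X-Y$ is a mild solution of
\begin{equation}\label{S}
\d D(t)=\{AD(t)+\bar b(X_t)-\bar b(Y_t)-\Gamma D(t)\}\d t+\{\bar\si(X_t)-\bar\si(Y_t)\}\d W(t).
\end{equation}
\end{enumerate}

\begin{thm}\label{T5}
Assume $(A)$. Let $\A$ have bounded moments, and let $X^\nu$, $\nu\in\A$, be solutions of \eqref{E} satisfying \eqref{C}.
\begin{enumerate}
\item[$(1)$] $\{L_t^\nu\}_{\nu\in\A}\in LDP_u(J)$.
\item[$(2)$] If the frozen equation, started at each single point of $\C$, satisfies the lower bound with rate $J$, then $\{L_t^\nu\}_{\nu\in\A}\in LDP(J)$.
\item[$(3)$] The same conclusion holds if $(R)$ and $(S)$ hold, or if the transition probabilities of the frozen segment process at some positive time are mutually equivalent.
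\end{enumerate}
\end{thm}

By (2), the dependence on the distribution creates no new obstruction to the lower bound, however slowly the distributions converge. Uniqueness of the invariant measure is not needed. The last case of (3) is the classical setting; it shows that the range condition is not necessary in every individual equation.

\paragraph{Example 2.3.} Let $r_0=0$, let $(B)$ hold with $b$ bounded, and let $-A$ be self-adjoint with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $\Pi_N$ be the projection on the first $N$ eigenvectors. Suppose that $\bar\si(x)$ is an operator on $\tilde\H=\Pi_N\H$ with uniformly bounded inverse, and that
$$2\lambda_{N+1}>2\,\mathrm{Lip}(\bar b)+\mathrm{Lip}_{HS}(\bar\si)^2 .$$
Then $(A_2)$ and $(R)$ hold, and It\^o's formula gives $(S)$ with $\Gamma=\lambda_{N+1}\Pi_N$. So the full LDP holds for every $\nu$ with moments of all orders such that $P_t^*\nu\to\bar\mu$ in $\PP_p$.

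\section{Preparations}

Let $\mathbf C=C([0,\infty);\C)$, with coordinate process $w(t)$, shifts $\theta_s$ and $\si$-fields $\G_t^s=\si(w(r):s\le r\le t)$. We regard $L_t$ as a function on $\mathbf C$. Unlabelled constants may change from line to line.

\subsection{SPDEs with a prescribed flow of distributions}

A \emph{flow} is a continuous curve $\m=(\mu_t)_{t\ge0}$ in $\PP_p$. Put
$$|\m|=\sup_{t\ge0}\W_p(\mu_t,\bar\mu),\qquad\m^s=(\mu_{s+t})_{t\ge0}.$$
Under $(A_1)$ or $(B)$, the equation
\begin{equation}\label{Em}
\d X(t)=\{AX(t)+b(X_t,\mu_t)\}\d t+\si(X_t,\mu_t)\d W(t),\qquad X_0=\xi,
\end{equation}
has a unique solution $X^{\m,\xi}$. This follows from \cite[Theorem 3.1.1]{PR} in the first case, and from Picard iteration and \eqref{max} below in the second. Let $P_\xi^\m$ be the law of its segment process, and $P_\nu^\m=\int P_\xi^\m\,\nu(\d\xi)$. For the constant flow $\bar\mu$ we write $\bar P_\xi$ and $\bar P_\nu$. By uniqueness, the conditional law of $\theta_sw$ given $\G_s^0$ under $P_\nu^\m$ is $P^{\m^s}_{w(s)}$. The law of $X^\nu$ is $P_\nu^{\m(\nu)}$, where $\m(\nu)=(P_t^*\nu)_{t\ge0}$.

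Assume $(B)$ and let $k>2/\gamma$. We recall the factorization method \cite[Section 5.3 and Proposition 8.4]{DPZ}. For $1/k<a\le1$, the operator
$$G_af(t)=\int_0^t(t-s)^{a-1}\e^{(t-s)A}f(s)\d s$$
is compact from $L^k([0,T];\H)$ to $C([0,T];\H)$. Let $\Phi$ be predictable with $\|\e^{tA}\Phi(s)\|_{HS}\le\phi(t)g(s)$. Then $\int_0^\cdot\e^{(\cdot-s)A}\Phi\,\d W$ is a constant multiple of $G_{\gamma/2}U$, where $U(t)=\int_0^t(t-s)^{-\gamma/2}\e^{(t-s)A}\Phi\,\d W$. The BDG and Young inequalities give
\begin{equation}\label{max}
\E\sup_{t\le T}\Big|\int_0^t\e^{(t-s)A}\Phi(s)\d W(s)\Big|^k+\E\int_0^T|U(t)|^k\d t\le C\int_0^T\E g(s)^k\d s .
\end{equation}
Gronwall's lemma then yields, for $t\le T$,
\begin{equation}\label{stab}
\E\sup_{s\le t}\|X_s^{\m,\xi}-X_s^{\m',\eta}\|_\infty^k\le C\Big(\|\xi-\eta\|_\infty^k+\int_0^t\W_p(\mu_s,\mu_s')^k\d s\Big).
\end{equation}
Take $k\ge p$ and fix an initial distribution in $\PP_p$. By \eqref{stab}, an iterate of the map $\m\mapsto(\L_{X_t})_t$ is a contraction on $C([0,T];\PP_p)$. So \eqref{E} is well-posed under $(B)$.

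\begin{lem}\label{L1}
Assume $(A)$, and put $\ell=r_0+1$. The following assertions hold uniformly over flows with $|\m|\le R_0$, for any fixed $R_0$.
\begin{enumerate}
\item[$(1)$] There are $c>0$ and constants $C_k\ge1$ such that, for all $k\ge1$, $t\ge0$ and $\xi\in\C$,
$$\int\|w(t)\|_\infty^k\,\d P_\xi^\m\le C_k(1+\e^{-ckt}\|\xi\|_\infty^k).$$
\item[$(2)$] For every $R$, the laws $P_\xi^\m\circ\theta_\ell^{-1}$ with $\|\xi\|_\infty\le R$ form a tight family.
\item[$(3)$] $P_\eta^\m\to\bar P_\xi$ weakly as $\eta\to\xi$ and $|\m|\to0$.
\item[$(4)$] There are a compact set $K\subset\C$ and $c_0>0$ such that $P_\xi^\m(w(t)\in K)\ge\frac12$ whenever $t\ge c_0\{1+\log(1+\|\xi\|_\infty)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=X^{\m,\xi}$, and let $M$ denote a local martingale.

\emph{Case $(A_1)$.} For $k\ge2$, It\^o's formula gives $\d|X|^k\le(C_k-\frac k{2\kappa}|X|^k)\d t+\d M$. This proves (1). It also shows that $\sup_{t\le T}|X(t)|$ is bounded in probability for $|\xi|\le R$. Since $b$ is bounded on bounded sets and $\si$ is bounded, (2) follows. For (3), let $\bar X$ solve \eqref{Fr} from $\xi$, and let $D=X^{\m,\eta}-\bar X$. Then
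$$\d|D|^2\le C\big\{|D|^2+|b(\bar X,\mu_t)-\bar b(\bar X)|^2+|\m|^2\big\}\d t+\d M .$$
We have $b(\cdot,\mu)\to\bar b$ locally uniformly as $\mu\to\bar\mu$. Stopping $\bar X$ outside a large ball and using the maximal inequality for nonnegative supermartingales, we get $\sup_{t\le T}|D(t)|\to0$ in probability.

\emph{Case $(A_2)$.} Let $x$ solve the noise-free equation in $(A_2)$ with $x_0=\xi$, and let $Z$ be the stochastic convolution in \eqref{Em}. Gronwall's lemma gives
$$\sup_{t\le h}\|X_t-x_t\|_\infty\le C\Big(1+\sup_{t\le h}|Z(t)|\Big),\qquad\sup_{t\le h}\|x_t\|_\infty\le C(1+\|\xi\|_\infty).$$
By \eqref{max} with $g=1$, the $L^k$-norm of $\|X_t\|_\infty$ is at most $C\|\xi\|_\infty+C_k$ for $t\le h$, and at most $\frac12\|\xi\|_\infty+C_k$ for $t=h$. Iteration by the Markov property proves (1). Next, $X$ is the sum of $\e^{tA}\xi(0)$, of $G_1$ applied to the drift, and of a multiple of $G_{\gamma/2}U$. The drift and $U$ are bounded in $L^k(\Omega\times[0,T];\H)$ for $\|\xi\|_\infty\le R$. Since $G_1$, $G_{\gamma/2}$ and $\e^A$ are compact, $X$ is tight in $C([1,T];\H)$, which gives (2). Assertion (3) follows from \eqref{stab}.

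\emph{Proof of (4).} If $c_0$ is large, then (1) shows that $\|w(t-\ell)\|_\infty\le8C_1$ with probability at least $\frac34$. By (2), there is a compact $K$ which contains $w(t)$ with conditional probability at least $\frac34$ on this event.
\end{proof}

\subsection{The Donsker--Varadhan entropy}

Let $\Ent_\G(\cdot|\cdot)$ be the relative entropy on a $\si$-field $\G$. We use the standard inequalities
\begin{equation}\label{ent}
\int\Phi\,\d\tilde P\le\Ent(\tilde P|P)+\log\int\e^\Phi\d P,\qquad\log P(B)\ge-\frac{\Ent(\tilde P|P)+\log2}{\tilde P(B)} .
\end{equation}
On a Polish space, $\Ent(\tilde P|P)$ is the least constant for which the first one holds for all bounded continuous $\Phi$.

For a stationary law $Q$ on $\mathbf C$, let $Q_0$ be the law of $w(0)$, let $\bar Q$ be the stationary extension to $C(\R;\C)$, and let $\bar Q_{w-}$ be its conditional law given $\G_0^{-\infty}$. As in \cite{DV} and \cite[Subsection 3.2]{RW}, define
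\begin{equation}\label{J}
H(Q)=\int\Ent_{\G_1^0}(\bar Q_{w-}|\bar P_{w(0)})\,\bar Q(\d w),\qquad J(\pi)=\inf\{H(Q):Q\text{ stationary},\ Q_0=\pi\}.
\end{equation}
The next lemma is classical \cite[Section 3]{DV}; we recall the argument.

\begin{lem}\label{L2}
Let $Q$ be stationary.
\begin{enumerate}
\item[$(1)$] $H_n(Q):=\Ent_{\G_n^0}(Q|\bar P_{Q_0})$ satisfies $H_n(Q)\le nH(Q)$ and $H_n(Q)/n\to H(Q)$.
\item[$(2)$] If $H(Q)<\infty$, $G\ni Q_0$ is open and $\vv>0$, there are ergodic laws $Q^1,\dots,Q^k$ with $\frac1k\sum_jQ_0^j\in G$ and $\frac1k\sum_jH(Q^j)\le H(Q)+\vv$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat Q$ agree with $\bar Q$ up to time $0$ and continue according to $\bar P_{w(0)}$. By the chain rule and stationarity, $H_{n+1}(Q)=H_n(Q)+\Ent_{\G_1^{-n}}(\bar Q|\hat Q)$. The last term increases to $\Ent_{\G_1^{-\infty}}(\bar Q|\hat Q)=H(Q)$, which gives (1).

The ergodic component of a path is determined by its past, so $H(Q)$ is the mean of $H$ over the ergodic decomposition of $Q$. Sampling the components independently and applying the law of large numbers gives (2).
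\end{proof}

Finally we recall F\"ollmer's form of Girsanov's theorem \cite{Fo,Le}.

\begin{lem}\label{L3}
Let $(\F_t)$ be the augmented filtration generated by $\F_0$ and an independent cylindrical Brownian motion $W$. Let $(\mathcal R_t)$ be a nonnegative martingale, constant after time $T$, with $\mathcal R_0=1$ and $\E[\mathcal R_T\log\mathcal R_T]<\infty$. Put $\Q=\mathcal R_T\P$. Then there is a predictable process $u$, vanishing after $T$, such that $\tilde W=W-\int_0^\cdot u\,\d s$ is a cylindrical Brownian motion under $\Q$, and
$$\log\mathcal R_t=\int_0^t\<u,\d\tilde W\>+\frac12\int_0^t|u|^2\d s\quad\Q\text{-a.s.},\qquad\frac12\E_\Q\int_0^t|u|^2\d s=\E_\Q\log\mathcal R_t .$$
\end{lem}

\section{Proofs of main results}

We prove Theorem \ref{T5} first and then deduce the other results.

\subsection{Proof of Theorem \ref{T5}(1)}

\begin{lem}\label{L4}
Assume $(A)$. Let $t_n\to\infty$, and let the flows $\m_n$ and the measures $\nu_n$ satisfy
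$$\sup_n|\m_n|<\infty,\quad\lim_{s\to\infty}\sup_n|\m_n^s|=0,\quad\lim_{n\to\infty}\frac1{t_n}\log\nu_n(1+\|\cdot\|_\infty^k)=0\ \text{ for all }k\ge1 .$$
Put $P_n=P_{\nu_n}^{\m_n}$. Let $\tilde P_n$ be laws on $\mathbf C$ with $\limsup_nt_n^{-1}\Ent(\tilde P_n|P_n)\le a<\infty$. Then the laws
$$Q^n=\frac1{t_n}\int_0^{t_n}\tilde P_n\circ\theta_s^{-1}\,\d s$$
are tight, and every limit point $Q$ is stationary with $H(Q)\le a$.
\end{lem}

\begin{proof}
(a) \emph{A block inequality.} Let $\Phi$ be bounded and $\G_h^0$-measurable, and let $\Lambda$ be a bounded measurable function on $\C$. Suppose that $\log\int\e^\Phi\d P_\xi^{\m_n^s}\le\Lambda(\xi)$ for all $\xi$, $n$ and $s\ge s_0$. The Markov property gives, for $s\ge s_0$,
$$\int\exp\sum_{j<\lceil t_n/h\rceil}\big\{\Phi(\theta_{s+jh}w)-\Lambda(w(s+jh))\big\}\,\d P_n\le1 .$$
Apply \eqref{ent} and integrate over $s\in[s_0,s_0+h]$. This yields
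\begin{equation}\label{block}
\limsup_n\int\{\Phi(w)-\Lambda(w(0))\}\,\d Q^n\le ha .
\end{equation}

(b) \emph{Bounded sets.} Given $N\ge1$, choose $k\ge N/c$ and then $h$ with $\e^h\ge2(1+C_k)$. Put $R=\e^{Nh/k}$ and $V=1+\|\cdot\|_\infty^k$. Lemma \ref{L1}(1) gives, for all the flows $\m=\m_n^s$,
$$\int V(w(h))\,\d P_\xi^\m\le\exp\big\{h-Nh1_{\{\|\xi\|_\infty>R\}}\big\}V(\xi).$$
Since $V\ge1$, iteration shows that
$$\int\exp\sum_{j<\lceil t_n/h\rceil}\big\{Nh1_{\{\|w(s+jh)\|_\infty>R\}}-h\big\}\,\d P_n\le(1+C_k)\nu_n(V),\qquad s\ge0 .$$
Applying \eqref{ent} and averaging over $s\in[0,h]$, we get
\begin{equation}\label{tail}
\limsup_nQ^n(\|w(0)\|_\infty>R)\le(1+a)/N .
\end{equation}

(c) \emph{Tightness.} Fix $m\ge1$. By Lemma \ref{L1}(2), there is a compact set $\mathcal K\subset C([0,m];\C)$ such that $B=\{(\theta_\ell w)|_{[0,m]}\notin\mathcal K\}$ has $P_\xi^{\m_n^s}$-probability at most $\e^{-N}$ for all $n$, $s$ and $\|\xi\|_\infty\le R$. Use \eqref{block} with
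$$\Phi=N1_{B\cap\{\|w(0)\|_\infty\le R\}},\qquad\Lambda=\log2,\qquad h=\ell+m .$$
Together with \eqref{tail}, this gives $\limsup_nQ^n(B)\le\{1+a+(\ell+m)a+\log2\}/N$. For every $s$, $Q^n\circ\theta_s^{-1}-Q^n\to0$ in total variation. As $N$ and $m$ are arbitrary, $(Q^n)$ is tight and its limit points are stationary.

(d) \emph{The entropy of a limit point $Q$.} Let $\Phi$ be bounded, continuous and $\G_m^0$-measurable. By Lemma \ref{L1}(3), $\bar\Lambda(\xi)=\log\int\e^\Phi\d\bar P_\xi$ is continuous. The same lemma shows that, for every compact $K'\subset\C$ and $\vv>0$, \eqref{block} applies with $h=m$ and
$$\Lambda=\bar\Lambda+\vv+2\sup|\Phi|\,1_{\C\setminus K'} .$$
By tightness, $Q(\Phi)-Q_0(\bar\Lambda)\le ma$. Jensen's inequality gives $Q_0(\bar\Lambda)\le\log\int\e^\Phi\d\bar P_{Q_0}$. Taking the supremum over $\Phi$, we obtain $H_m(Q)\le ma$. So $H(Q)\le a$ by Lemma \ref{L2}(1).
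\end{proof}

\paragraph{Compactness of the level sets.} Let $S^n$, $n\ge2$, be stationary laws with $H(S^n)\le a$. Choose balls $B_n$, centred at $0$ and of radius $R_n$, with $S_0^n(B_n)\ge1-\frac1n$. Choose integers $t_n\ge n\{1+\log(1+R_n)\}$. Let $\nu_n=S_0^n(\cdot|B_n)$. Let $\tilde P_n$ agree with $S^n(\cdot\,|\,w(0)\in B_n)$ up to time $t_n$ and then follow the frozen dynamics. By Lemma \ref{L2}(1),
$$\Ent(\tilde P_n|\bar P_{\nu_n})\le t_na/(1-1/n).$$
So Lemma \ref{L4} applies with the constant flow. On each $\G_m^0$ we have $Q^n-S^n\to0$ in total variation. Hence a subsequence of $S^n$ converges to a stationary $Q$ with $H(Q)\le a$. Thus $\{H\le a\}$ is compact, the infimum in \eqref{J} is attained when finite, and $\{J\le a\}$ is compact.

\paragraph{The upper bound.} Let $F$ be closed, and let $-a>-\infty$ be the upper limit in Definition \ref{D}. Choose $t_n\to\infty$ and $\nu_n\in\A$ such that the laws $P_n$ of $X^{\nu_n}$ satisfy $t_n^{-1}\log P_n(L_{t_n}\in F)\to-a$. The conditioned laws $\tilde P_n=P_n(\cdot\,|\,L_{t_n}\in F)$ have entropy $-\log P_n(L_{t_n}\in F)$, so Lemma \ref{L4} applies.

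The mean of $L_{t_n}$ under $\tilde P_n$ is the law of $w(0)$ under $Q^n$, and these means are tight. Hence the laws of $L_{t_n}$ under $\tilde P_n$ are tight on $\PP(\C)$. Let $\pi\in F$ belong to the support of one of their limit points. Along a subsequence there are $\delta_n\to0$ such that the events $E_n=\{\rho(L_{t_n},\pi)<\delta_n\}$ satisfy $\tilde P_n(E_n)\ge1/t_n$. Then $\limsup_n\{-t_n^{-1}\log P_n(E_n)\}\le a$.

Apply Lemma \ref{L4} again, now to $P_n(\cdot|E_n)$. The mean of $L_{t_n}$ under this law is within $\delta_n$ of $\pi$. We obtain a stationary $Q$ with $Q_0=\pi$ and $H(Q)\le a$. Therefore $\inf_FJ\le a$. \qed

\subsection{Proof of Theorem \ref{T5}(2)}

Define a local rate for the frozen process by
$$I(\pi)=\sup_{\xi\in\C,\ \vv>0}\ \liminf_{T\to\infty}\Big\{-\frac1T\log\bar P_\xi\big(\rho(L_T,\pi)<\vv\big)\Big\}.$$
The hypothesis of (2) gives $I\le J$. So (2) follows from the case $k=1$ of the next result.

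\begin{prop}\label{P1}
In the setting of Theorem \ref{T5}, let $\pi_1,\dots,\pi_k\in\PP(\C)$, and let $G$ be an open set containing $\frac1k\sum_j\pi_j$. Then
$$\liminf_{t\to\infty}\frac1t\inf_{\nu\in\A}\log\P(L_t^\nu\in G)\ge-\frac1k\sum_{j=1}^kI(\pi_j).$$
\end{prop}

\begin{proof}
Take $R_0>\sup_{\nu\in\A}|\m(\nu)|$, and let $K,c_0$ be as in Lemma \ref{L1}(4). Fix $\pi$ with $I(\pi)<\infty$ and $\vv>0$. The quantity $\Delta_t=t\rho(L_t,\pi)$ satisfies $\Delta_t\le2t$ and $\Delta_{s+t}\le\Delta_s+\Delta_t\circ\theta_s$. We claim that there are $\delta,t_*,C>0$ such that
\begin{equation}\label{claim}
P_\eta^\m\big(\Delta_t\le\vv t+C,\ w(t)\in K\big)\ge\tfrac12\e^{-(I(\pi)+\vv)t},\qquad\eta\in K,\ |\m|\le\delta,\ t\ge t_* .
\end{equation}

(a) \emph{One block.} Let $\vv'=\vv/(2+4c_0)$ and $\xi\in K$. There are arbitrarily large $T$ with $\bar P_\xi(\Delta_T<\vv'T)\ge\e^{-(I(\pi)+\vv')T}$. Lemma \ref{L1}(1) holds for all moments, so $\bar P_\xi(\|w(T)\|_\infty\ge\e^{\vv'T})$ decays faster than any exponential in $T$. We may therefore fix a large $T$ such that the open set
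$$O=\{\Delta_T<\vv'T,\ \|w(T)\|_\infty<\e^{\vv'T}\}$$
satisfies $\bar P_\xi(O)>2\e^{-(I(\pi)+2\vv')T}$. By Lemma \ref{L1}(3), the same inequality holds for $P_\eta^\m(O)$ when $\eta$ is near $\xi$ and $|\m|$ is small.

Put $S=(1+2c_0\vv')T$. Since $T$ is large, Lemma \ref{L1}(4) applies on $O$ to the time interval $[T,S]$. For these $\eta$ and $\m$ we get
\begin{equation}\label{one}
P_\eta^\m(\Delta_S\le\vv S,\ w(S)\in K)\ge\e^{-(I(\pi)+\vv)S}.
\end{equation}
By compactness, there are $\delta\in(0,R_0)$ and finitely many lengths $S_1,\dots,S_N>0$ with the following property: for each $\eta\in K$, \eqref{one} holds with one of these lengths for all $|\m|\le\delta$.

(b) \emph{Concatenation.} Let $t_*=c_0\sup_{\eta\in K}\{1+\log(1+\|\eta\|_\infty)\}$, $S^*=\max_iS_i$ and $C=2(t_*+S^*)$. For $t\in[t_*,t_*+S^*]$, \eqref{claim} follows from Lemma \ref{L1}(4). For larger $t$, use \eqref{one} with the length $S_i$ assigned to $\eta$. Then apply the Markov property at time $S_i$, and \eqref{claim} for the time $t-S_i\ge t_*$ and the flow $\m^{S_i}$. Induction in steps of $\min_iS_i$ proves \eqref{claim}.

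(c) \emph{Conclusion.} We may assume that all $I(\pi_j)$ are finite, and take $\delta,t_*,C$ common to $\pi_1,\dots,\pi_k$. By \eqref{C}, the moment bound on $\A$ and Lemma \ref{L1}(4), there is $s_0$ such that $|\m(\nu)^{s_0}|\le\delta$ and $\P(X_{s_0}^\nu\in K)\ge\frac14$ for all $\nu\in\A$. Divide $[s_0,t]$ into $k$ equal intervals, and apply \eqref{claim} with $\pi_j$ on the $j$-th one. For large $t$,
$$\P\Big(\rho\Big(L_t^\nu,\frac1k\sum_j\pi_j\Big)\le\vv+\frac{kC+2s_0}t\Big)\ge2^{-k-2}\exp\Big\{-t\Big(\frac1k\sum_jI(\pi_j)+\vv\Big)\Big\}.$$
Let $t\to\infty$ and then $\vv\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}(3)}

By Proposition \ref{P1} and Lemma \ref{L2}(2), the lower bound with rate $J$ follows once we know that
\begin{equation}\label{goal}
I(Q_0)\le H(Q)\quad\text{for every ergodic }Q .
\end{equation}
The next proposition also contains the case needed for Theorem \ref{T1}.

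\begin{prop}\label{P2}
Assume $(A)$. Then \eqref{goal} holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $(R)$ and $(S)$ hold;
\item[\rm(ii)] $(A_1)$ and $(H_1)$ hold, and the range of $\bar\si(x)$ does not depend on $x$;
\item[\rm(iii)] for some $t_0>0$, the measures $\bar P_\xi(w(t_0)\in\cdot)$, $\xi\in\C$, are mutually equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be ergodic with $H:=H(Q)<\infty$. Fix $\eta\in\C$ and $\vv\in(0,\frac1{10})$. Below $T$ is a large integer, and constants do not depend on $T$ unless we say so. Steps (a)--(c) treat cases (i) and (ii).

(a) \emph{A controlled solution with law $Q$.} There is a $\G_1^{-\infty}$-measurable function $f\ge0$ such that $\bar Q_{w-}=f\,\bar P_{w(0)}$ on $\G_1^0$ for $\bar Q$-almost every past. Setting $f=1$ for the exceptional pasts, we may assume that $f$ is a probability density for every past. The function $\log f$ is $\bar Q$-integrable with mean $H$.

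Let $(X_t)_{t\le0}$ be distributed as under $\bar Q$ and be independent of $W$. Let it generate $\F_0$, and continue it by solving \eqref{Fr}. Then
$$\mathcal R_n=\prod_{j=0}^{n-1}f(\theta_jX)$$
is a martingale. By stationarity and induction, under $\Q=\mathcal R_T\P$ the process $(X_t)_{t\le T}$ is distributed as under $\bar Q$. Lemma \ref{L3}, applied to $\E[\mathcal R_T|\F_t]$, provides $u$ and $\tilde W$ with
\begin{gather}
\d X=\{AX+\bar b(X_t)+\bar\si(X_t)u\}\d t+\bar\si(X_t)\d\tilde W,\notag\\
\frac12\E_\Q\int_0^n|u|^2\d t=nH,\qquad n=1,\dots,T.\label{energy}
\end{gather}
From now on we work under $\Q$.

(b) \emph{A second solution which follows $X$.} We construct constants $c,M,L_1>0$ and, for each $T$, a progressively measurable control $v$ and a solution of
\begin{equation}\label{Y}
\d Y=\{AY+\bar b(Y_t)+\bar\si(Y_t)v\}\d t+\bar\si(Y_t)\d\tilde W,\qquad Y_0=\eta,
\end{equation}
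such that $D=X-Y$ satisfies
\begin{gather}
\Q\Big(\sup_{t\le T}\e^{ct}\|D_t\|_\infty>M\Big)\le5\vv,\label{close}\\
|v(t)|\le\e^{L_1\|D_t\|_\infty}|u(t)|+L_1\|D_t\|_\infty\quad\text{whenever }\|D_t\|_\infty\le M.\label{cost}
\end{gather}
The two equations for $Y$ below differ from \eqref{Fr} by an adapted drift which is Lipschitz in $Y$ with locally integrable random bounds. They have unique global solutions, by \cite[Theorem 3.1.1]{PR} under $(A_1)$ and by Picard iteration and localization under $(A_2)$.

\emph{Case} (i). Let $Y$ solve
$$\d Y=\{AY+\bar b(Y_t)+\bar\si(X_t)u+\Gamma(X(t)-Y(t))\}\d t+\bar\si(Y_t)\d\tilde W,\qquad Y_0=\eta .$$
The control cancels in the difference, so $D$ solves \eqref{S}. The law of $D_0$ does not depend on $T$, hence $(S)$ gives \eqref{close}.

We use Douglas' lemma \cite{Do}: if $|\Sigma_1^*x|\le C|\Sigma_2^*x|$ for all $x$, then $\Sigma_1=\Sigma_2G$ for an operator $G$ with $\|G\|\le C$. By $(R)$ and the condition on $\Gamma$, the equation
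$$\bar\si(Y_t)v=z,\qquad z:=\bar\si(X_t)u+\Gamma D(t),$$
has a solution satisfying \eqref{cost}. We take the solution of least norm. It is progressively measurable, being the limit of $\bar\si(Y_t)^*\{\bar\si(Y_t)\bar\si(Y_t)^*+\delta\}^{-1}z$ as $\delta\downarrow0$.

\emph{Case} (ii). Here the inverse of $\bar\si$ on its range is only locally bounded, so we cancel the control only on a large ball. Let $L>0$ be a Lipschitz constant of $\bar\si$. By the ergodic theorem, there is $C_1$ such that $\log\mathcal R_n\le C_1n$ for all $n\le T$, with probability at least $1-\vv$. The maximal inequality for the supermartingale $\exp\{-\frac12\int\<u,\d\tilde W\>-\frac18\int|u|^2\}$ shows that, with probability at least $1-\vv$,
$$\log\mathcal R_n\ge\frac14\int_0^n|u|^2\d t-2\log\frac1\vv,\qquad n\le T .$$
So, for some $C_2>0$, with probability at least $1-2\vv$ we have $\int_0^t|u|^2\d s\le C_2(1+t)$ for all $t\le T$.

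Choose $\delta>0$ with $4L\sqrt{C_2\delta}\le\kappa_1$, and $R$ with $Q_0(|x|>R)<\delta$. Put $\chi(t)=1_{\{|X(t)|>R\}}$. By ergodicity there is $C_3\ge1$ such that $\int_0^t\chi\,\d s\le\delta(t+C_3)$ for all $t\le T$, with probability at least $1-\vv$. By the Cauchy--Schwarz inequality, with probability at least $1-3\vv$,
\begin{equation}\label{lyap}
2L\int_0^t\chi|u|\,\d s\le\frac{\kappa_1}2(t+C_3),\qquad t\le T .
\end{equation}
Let $Y$ solve
$$\d Y=\big\{\bar b(Y)+\chi\bar\si(Y)u+(1-\chi)\bar\si(X)u\big\}\d t+\bar\si(Y)\d\tilde W,\qquad Y(0)=\eta .$$
The control enters the equation for $D$ only through $\chi\{\bar\si(X)-\bar\si(Y)\}u$. So $(H_1)$ and It\^o's formula show that
$$|D(t)|^2\exp\Big\{\kappa_1t-2L\int_0^t\chi|u|\,\d s\Big\}$$
is a nonnegative local supermartingale. It stays below $|D(0)|^2/\vv$ with probability at least $1-\vv$. Also $|D(0)|\le C_4$ with probability at least $1-\vv$, for some $C_4$. Together with \eqref{lyap}, this gives \eqref{close} with $c=\kappa_1/4$.

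Since the range is constant, the Moore--Penrose inverse $\bar\si(y)^+$ is continuous in $y$, and $\bar\si(y)\bar\si(y)^+$ is the projection on the common range. Hence \eqref{Y} holds with
$$v=\chi u+(1-\chi)\bar\si(Y)^+\bar\si(X)u .$$
If $\chi=0$ and $|D|\le M$, then $|v|\le\big(1+L|D|\sup_{|y|\le R+M}\|\bar\si(y)^+\|\big)|u|$. This proves \eqref{cost}.

(c) \emph{Change of measure.} Let
$$\tau=T\wedge\inf\{t:\e^{ct}\|D_t\|_\infty>M\}\wedge\inf\Big\{t:\int_0^t|v|^2\d s\ge N\Big\}.$$
By \eqref{close} and \eqref{cost} we can choose $N=N(T)$ so that $\Q(\tau=T)\ge1-6\vv$. By \eqref{cost}, there are an integer $T_0$ and a constant $C$ such that
$$|v(t)|^2\le(1+\vv)|u(t)|^2+C|u(t)|^21_{\{t\le T_0\}}+C\e^{-2ct},\qquad t<\tau .$$
Let $\P'=\exp\{-\int_0^\tau\<v,\d\tilde W\>-\frac12\int_0^\tau|v|^2\d t\}\,\Q$. Novikov's condition holds, so $W'=\tilde W+\int_0^{\cdot\wedge\tau}v\,\d t$ is a cylindrical Brownian motion under $\P'$. By \eqref{energy},
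$$\Ent(\Q|\P')=\frac12\E_\Q\int_0^\tau|v|^2\d t\le(1+\vv)TH+C .$$

Let $Y'$ solve \eqref{Fr} from $\eta$ with the noise $W'$. Its law under $\P'$ is $\bar P_\eta$, and $Y'=Y$ on $[0,\tau]$ by \eqref{Y} and pathwise uniqueness. On $\{\tau=T\}$ we have $\rho(L_T(Y'),L_T(X))\le M/(cT)$. Moreover, $L_T(X)\to Q_0$ in probability by ergodicity. So $\Q(\rho(L_T(Y'),Q_0)<\vv)\ge1-7\vv$ for large $T$, and \eqref{ent} gives
$$-\log\bar P_\eta\big(\rho(L_T,Q_0)<\vv\big)\le\frac{(1+\vv)TH+C}{1-7\vv}.$$
Divide by $T$, let $T\to\infty$, and then let $\vv\to0$. Since $\eta$ is arbitrary, \eqref{goal} follows.

(d) \emph{Case} (iii). The transition probabilities are also equivalent at an integer time $n\ge t_0$. Since $H_n(Q)<\infty$, we have $Q_0\ll\bar P_{Q_0}(w(n)\in\cdot)\ll\bar P_\eta(w(n)\in\cdot)$. So there are $c>0$ and a set $B$ with $Q_0(B)\ge1-\vv$ and $\bar P_\eta(w(n)\in\cdot)\ge c\,Q_0(\cdot\cap B)$. By the Markov property, ergodicity, \eqref{ent} and Lemma \ref{L2}(1), for large $T$,
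\begin{align*}
\bar P_\eta\big(\rho(L_{n+T},Q_0)<2\vv\big)&\ge c\,\bar P_{Q_0}\big(w(0)\in B,\ \rho(L_T,Q_0)<\vv\big)\\
&\ge c\exp\Big\{-\frac{TH+\log2}{1-2\vv}\Big\}.
\end{align*}
This gives \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $\nu=\delta_0$ and $y=x-e$ in $(H_1)$, with $|e|=1$. We get
$$2\<b(x,\mu),e\>\le2|b(x-e,\delta_0)|+\kappa_2\W_2(\mu,\delta_0)^2,$$
so $b$ is bounded on bounded sets. The other requirements of $(A_1)$ follow by taking $\mu=\nu$, and $(y,\nu)=(0,\delta_0)$.

Let $D$ be the difference of two solutions of \eqref{Em} with flows $\m,\m'$ and square integrable initial values. It\^o's formula gives
\begin{equation}\label{contr}
\e^{\kappa_1t}\E|D(t)|^2\le\E|D(0)|^2+\kappa_2\int_0^t\e^{\kappa_1s}\W_2(\mu_s,\mu_s')^2\d s .
\end{equation}
As in \cite{W18}, this implies well-posedness by a fixed point argument, and then
$$\W_2(P_t^*\nu,P_t^*\nu')^2\le\e^{-(\kappa_1-\kappa_2)t}\W_2(\nu,\nu')^2 .$$
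So there is a unique invariant measure $\bar\mu$, and \eqref{C} holds for every bounded $\A\subset\PP_2$.

\paragraph{Proof of (1).} The upper bound is Theorem \ref{T5}(1). The lower bound follows from Proposition \ref{P2}(ii), Proposition \ref{P1} and Lemma \ref{L2}(2).

\paragraph{Proof of (2).} For $k\ge2$, It\^o's formula and Jensen's inequality show that $y(t)=\E|X^{\m,x}(t)|^k$ satisfies $y'\le C-cy^{1+\vv/k}$, with $c,C>0$ independent of $\m$ and $x$. So $y(1)$ is bounded uniformly, and $\{P_1^*\nu:\nu\in\PP_2\}$ has bounded moments. Hence (1) applies to the measures $\frac1t\int_1^{t+1}\delta_{X^\nu(s)}\d s$. These are within distance $2/t$ of $L_t^\nu$. Since $J$ has compact level sets, both bounds pass to $L_t^\nu$.

\paragraph{Proof of (3).} By (1), only necessity remains. Along the flows $\m(\nu)$, $\nu\in\A$, we have $|b(x,\mu_t)|\le C(1+|x|)$. So $U=\log(1+|X^\nu|^2)$ satisfies $\d U\ge-C\d t+\d M$, where $M$ is a martingale with $\d\<M\>\le C\d t$. Thus there is $C'>0$ such that, for each $t$ and conditionally on $X^\nu(0)$,
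$$\inf_{s\le t}U(s)\ge U(0)-C'(1+t)$$
with probability at least $\frac12$.

Suppose that $\sup_{\nu\in\A}\nu(|\cdot|^k)=\infty$. Then there are $r_n\to\infty$ and $\nu_n\in\A$ with $\nu_n(|x|>r_n)\ge r_n^{-k-1}$. Put $t_n=(\log r_n)/C'$, and consider the closed sets $F_R=\{\pi:\pi(|x|<R)=0\}$. For every $R$ and all large $n$,
$$\P(L_{t_n}^{\nu_n}\in F_R)\ge\tfrac12\e^{-(k+1)C't_n}.$$
The upper bound would give $\inf_{F_R}J\le(k+1)C'$ for all $R$. This is impossible, because the $F_R$ decrease to the empty set and $J$ has compact level sets. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $\varphi(x)=(-2)\vee(x\wedge2)$ and $\psi(s)=s\wedge(1-s)$. Let $t_k=(k+k_0)!$ for $k\ge1$, where $k_0\ge8$ is fixed below. Define
$$g(\e^{-t})=\tfrac14\e^{-t}\psi(t-t_k),\qquad t\in[t_k,t_k+1],\ k\ge1,$$
and $g=0$ at all other points of $\R$. Then $g$ is bounded and $\frac38$-Lipschitz. The equation
$$\d X=-X\d t+\varphi(X)\d W_1+g(\E X(t))\d W_2,\qquad X(0)=1,$$
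satisfies $(H_1)$ with $\kappa_1=1$ and $\kappa_2=\frac9{64}$. We have $\bar\mu=\delta_0$, $\bar\si=(\varphi,0)$ and $\E X(t)=\e^{-t}$. So the second noise acts only on the intervals $[t_k,t_k+1]$. Between them $X$ cannot change sign, because $|\varphi(x)|\le|x|$.

Let $f_\pm(x)=x^\pm\wedge1$, and consider the closed set $F$ and the open set $G\supset F$ given by
$$F=\{\pi:\pi(f_+)\wedge\pi(f_-)\ge\tfrac1{24}\},\qquad G=\{\pi:\pi(f_+)\wedge\pi(f_-)>\tfrac1{25}\}.$$
Since $(t_k+1)/t_{k+1}\to0$, we have $\P(L_{t_{k+1}}\in G)=0$ for large $k$. A function satisfying the lower bound must therefore be infinite on $G$. The upper bound would then give $t^{-1}\log\P(L_t\in F)\to-\infty$. We contradict this by showing that
\begin{equation}\label{cex}
\P(L_{3t_k}\in F)\ge\e^{-Ct_k}\quad\text{for large }k .
\end{equation}

\emph{Between the intervals.} While $0<|X|\le2$ and the second noise is off, $\log|X|$ is a Brownian motion with drift $-\frac32$. Let $z\le0$ be a $4$-Lipschitz path with $z(s)=\log|X(s)|$, and suppose that the second noise is off on $[s,s+t]$. By the Cameron--Martin formula and the small ball estimate for Brownian motion, $\big|\log|X|-z\big|<\log2$ holds on $[s,s+t]$ with conditional probability at least $c\,\e^{-Ct}$.

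\emph{On the intervals.} While $|X|\le2$, the process $Y(s)=\e^{t_k}X(t_k+s)$, $s\in[0,1]$, solves
$$\d Y=-Y\d s+Y\d W_1+\tfrac14\e^{-s}\psi(s)\d W_2$$
with shifted Brownian motions. This linear equation does not depend on $k$ or $k_0$. Its solution at time $1$ is continuous in $Y(0)$, and is a non-degenerate Gaussian variable given $W_1$. So each of the events $\{\pm Y(1)\in(\frac12,1)\}$ has probability bounded below, uniformly in $|Y(0)|\le1$. Take $k_0$ so large that $\P(\sup_s|Y(s)|>2\e^{t_1})$ is less than half of this bound. Then, given $|X(t_k)|\le\e^{-t_k}$, the process arrives at time $t_k+1$ in $\pm\e^{-t_k}(\frac12,1)$, with either prescribed sign, with conditional probability at least some $c>0$.

We now alternate these two steps. On $[0,t_1]$ and on each $[t_{j-1}+1,t_j]$, follow the path $z$ which rises to $0$ with slope $4$, stays there, and descends with slope $-4$ to reach $-t_j-1$ at time $t_j$. This ensures $|X(t_j)|\le\e^{-t_j}$. On each $[t_j,t_j+1]$, reverse the sign. The probability of doing so up to time $3t_k$ is at least $c^{2k+1}\e^{-3Ct_k}$.

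On this event, $|X|\ge\frac12$ on $[2t_{k-1},t_k/2]$ and on $[2t_k,3t_k]$, with opposite signs. Both intervals have length at least $t_k/4$, so $L_{3t_k}\in F$. This proves \eqref{cex}.

For $d=2$, add the coordinate $\d X'=-X'\d t+\d W_1$, $X'(0)=0$. Then $(H_1)$ still holds, and $\bar\si$ has rank one everywhere. The same argument applies to the sets $F,G$ defined through the coordinate $X$. \qed

\subsection{Proof of Theorem \ref{T3}}

By $(H_2)$, the differences of $\si$ are Hilbert--Schmidt. So It\^o's formula applies, after Yosida approximation, to the squared norm of the difference $D$ of two solutions. It gives \eqref{contr} with $\kappa_1=2(\lambda_1-\alpha_1)>\kappa_2=2\alpha_2$. Hence $\bar\mu$ exists and is unique, and \eqref{C} holds for bounded $\A$.

If $D$ solves \eqref{S} with $\Gamma=0$, the same computation bounds $\e^{\kappa_1t}|D(t)|^2$ by a nonnegative local martingale starting at $|D(0)|^2$. This proves $(S)$. Finally, the noise-free solution satisfies
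$$\e^{\kappa_1t}|x(t)|^2\le|x(0)|^2+2|\bar b(0)|\int_0^t\e^{\kappa_1s}|x(s)|\,\d s .$$
So $|x(t)|\le\e^{-\kappa_1t/2}|x(0)|+C$, which gives $(A_2)$. Theorem \ref{T5} now applies. \qed

\subsection{Proof of Theorem \ref{T4}}

\paragraph{A pathwise estimate.} Fix $\vv\in(0,\lambda)$ with $q:=\lambda'\e^{\vv r_0}/(\lambda-\vv)<1$. Let $\omega\ge0$ be a deterministic continuous function, and suppose that
$$D(t)=\e^{tA}D(0)+\int_0^t\e^{(t-s)A}f(s)\d s+Z(t),\qquad|f(s)|_*\le\lambda'\max\{\|D_s\|_*,\omega(s)\}.$$
Put $N(t)=\sup_{s\le t}\e^{\vv s}\|D_s\|_*$ and $\hat\omega(t)=\sup_{s\le t}\e^{\vv s}\omega(s)$. Then
$$N(t)\le\e^{\vv r_0}\Big(\|D_0\|_*+\sup_{s\le t}\e^{\vv s}|Z(s)|_*\Big)+q\max\{N(t),\hat\omega(t)\}.$$
Distinguishing which term gives the maximum, we get
\begin{equation}\label{path}
N(t)\le\frac{\e^{\vv r_0}}{1-q}\Big(\|D_0\|_*+\sup_{s\le t}\e^{\vv s}|Z(s)|_*\Big)+q\hat\omega(t).
\end{equation}
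Apply this to the noise-free solution $D=x$, with $\omega=0$ and $Z(t)=\int_0^t\e^{sA}\bar b(0)\d s$. It gives $\|x_t\|_*\le C\e^{-\vv t}\|x_0\|_*+C$. So $(A_2)$ holds for every $\bar\mu$ at which \eqref{H3} is assumed.

\paragraph{Proof of (2).} When $\si=\si(\mu)$, equation \eqref{S} with $\Gamma=0$ has no noise. So \eqref{path} with $Z=0$ and $\omega=0$ gives $(S)$. Condition $(R)$ is trivial, and Theorem \ref{T5} applies.

\paragraph{Proof of (1).} We consider two situations together. In the first, $D$ is the difference of two solutions of \eqref{E}, and $\omega(t)$ is the $\W_*$-distance of their distributions. In the second, $D$ solves \eqref{S} with $\Gamma=0$, and $\omega=0$. In both, $Z=\int_0^\cdot\e^{(\cdot-s)A}\Phi(s)\d W(s)$, where $\Phi$ is the difference of the noise coefficients. Let
$$\zeta_i=\sup_{s\in[i,i+1]}\Big|\int_i^s\e^{(s-r)A}\Phi(r)\d W(r)\Big|_* .$$
For $s\le j+1$ we have $\e^{\vv s}|Z(s)|_*\le\e^\lambda\sum_{i\le j}\e^{\vv i}\zeta_i$. So \eqref{path} yields
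\begin{equation}\label{path2}
\|D_t\|_*\le C\e^{-\vv t}\|D_0\|_*+C\sum_{i\le j}\e^{-\vv(t-i)}\zeta_i+q\e^{-\vv t}\hat\omega(t),\qquad t\in[j,j+1].
\end{equation}
Fix $k>p\vee(2/\gamma)$, write $[\![V]\!]=\E[V^k|\F_0]^{1/k}$, and put
$$m_n=\sup_{t\le n}\e^{\vv t/2}[\![\,\|D_t\|_*]\!],\qquad\omega_n=\sup_{t\le n}\e^{\vv t/2}\omega(t).$$
Since $\|\e^{tA}\Phi\|_{HS}\le2\phi(t)$, \eqref{max} and \eqref{path2} show that $m_n<\infty$ almost surely. The Lipschitz bound in $(B)$ and \eqref{max} give
\begin{equation}\label{zeta}
[\![\zeta_i]\!]\le C\beta\e^{-\vv i/2}(m_n+\omega_n),\qquad i<n .
\end{equation}
Inserting this in \eqref{path2}, we get
$$m_n\le C_0\|D_0\|_*+C_0\beta(m_n+\omega_n)+q\omega_n,$$
where $C_0$ depends only on the quantities listed in the theorem. Choose $\beta_0>0$ with $q+2C_0\beta_0<1$. For $\beta\le\beta_0$,
\begin{equation}\label{mn}
m_n\le C\|D_0\|_*+q'\omega_n,\qquad q'=\frac{q+C_0\beta_0}{1-C_0\beta_0}<1 .
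\end{equation}

In the first situation, $\omega_n\le(\E m_n^p)^{1/p}$ because $k\ge p$. With optimally coupled initial values, \eqref{mn} gives
$$\W_*(P_t^*\nu,P_t^*\nu')\le C\e^{-\vv t/2}\W_*(\nu,\nu').$$
So $\bar\mu$ exists and is unique, and \eqref{C} holds for bounded $\A$.

In the second situation, \eqref{zeta} and \eqref{mn} give $[\![\zeta_i]\!]\le C\e^{-\vv i/2}\|D_0\|_*$. By \eqref{path2},
$$\Big[\!\!\Big[\sup_{t\ge0}\e^{\vv t/4}\|D_t\|_*\Big]\!\!\Big]\le C\|D_0\|_*+C\sum_{i\ge0}\e^{\vv i/4}[\![\zeta_i]\!]\le C\|D_0\|_* .$$
This proves $(S)$, and Theorem \ref{T5} completes the proof. \qed

\end{document}
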